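\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Order}{O}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\JoinOp}{\mathsf{Join}}
\newcommand{\Grow}{\mathsf{Grow}}
\newcommand{\Form}{\mathsf{Form}}
\newcommand{\Delete}{\mathsf{Delete}}
\newcommand{\Drop}{\mathsf{Drop}}
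\newcommand{\Clear}{\mathsf{Clear}}
\newcommand{\Merge}{\mathsf{Merge}}
\newcommand{\Pivot}{\mathsf{Pivot}}
\newcommand{\Realize}{\mathsf{Realize}}
\algrenewcommand\textproc{\textsf}

\title{A Blocking Set Algorithm for Linear Matroid Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear matroid parity is a common generalization of graph matching and linear matroid intersection. For a matroid of rank $r$ on $n$ elements, Hamada and Iwata (2026) recently lowered its deterministic complexity to $\Order(nr^2)$ by augmenting along one shortest path at a time. Each of their searches reads the whole matrix, so faster matrix multiplication alone cannot improve this bound.

In this paper, we give a deterministic algorithm that runs in $\Order(nr^{3/2+\epsilon})$ time over every field, for every fixed $\epsilon>0$. As in the algorithms of Hopcroft--Karp and Micali--Vazirani, a single search finds a maximal set of shortest augmenting paths, and $\Order(\sqrt r)$ searches suffice. There are three ingredients: (i) a description of blossoms by power series, whose leading terms capture all combinations of shortest paths; (ii) a double depth-first search that is compatible with pivoting; and (iii) an implementation that batches all pivots into rectangular matrix products. The exponent $3/2+\epsilon$ uses the recent bound $\omega(1,1/2,1)=2$. Earlier bounds on matrix multiplication give $\Order(nr^{1.543})$.
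\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

In the \textit{linear matroid parity} problem, the columns of an $r\times n$ matrix of rank $r$ are grouped into pairs, and one seeks as many pairs as possible whose columns are linearly independent. Lov\'asz~\cite{Lovasz81} showed that the problem is solvable in polynomial time. Gabow and Stallmann~\cite{GS86} gave an augmenting path algorithm with running time $\Order(nr^\omega)$, where $\omega$ is the exponent of square matrix multiplication. This deterministic bound stood until Hamada and Iwata~\cite{HI26} showed how to find a \emph{shortest} augmenting path in $\Order(nr)$ time. They obtained a total time of $\Order(nr^2\log r)$, or $\Order(nr^2)$ with fast matrix multiplication.

The latter bound is just the cost of $\Order(r)$ searches. For graph matching, Hopcroft and Karp~\cite{HK73} and Micali and Vazirani~\cite{MV80} reduce the number of searches to its square root by finding a maximal set of shortest paths in each of them. Terao~\cite{Terao26} points out that no such extension of the Hamada--Iwata search is known. There are three obstacles.
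\begin{enumerate}
\item Disjoint augmenting paths need not be simultaneously usable, because their union may induce a singular submatrix. Each path that is found changes the matrix in which the next one must be sought.
\item In a graph, a blossom can be discarded once a shortest path has passed through it. In a matroid, a later path may prolong the route of an earlier path inside a blossom.
\item Updating the matrix after every path costs as much as a new search.
\end{enumerate}

\subsection{Techniques and Contributions}

We overcome these obstacles as follows.
\begin{enumerate}
\item We represent each blossom by a matrix of power series. The terms of lowest degree reduce the search for a union of shortest paths to a problem on a layered family of matrices (Lemma~\ref{lem:leading}).
\item We solve the layered problem by a double depth-first search built from a few local reductions. A blossom that has been used is given a new root and stays in the search (Lemma~\ref{lem:lift}). The same procedure also forms the blossoms.
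\item We show that the scans of one search read only $\Order(nr)$ entries, however many paths it finds (Lemma~\ref{lem:calls}). Matrix updates can therefore be postponed and applied in batches.
\end{enumerate}

As in~\cite{GS86,HI26}, we work in the uniform cost model for the underlying field $\F$. Throughout, $\theta\in[2,5/2]$ is a constant such that a $q\times\lceil\sqrt q\rceil$ matrix and a $\lceil\sqrt q\rceil\times q$ matrix over $\F$ can be multiplied deterministically in $\Order(q^\theta)$ time. Every $\theta>2$ has this property; that is, $\omega(1,1/2,1)=2$. Building on~\cite{OAI26a}, this was proved by Uzna\'nski~\cite{Uzn26} in characteristic zero and by Amanov, van den Berg, and Zuiddam~\cite{AvdBZ26} over every field.

\begin{theorem}\label{thm:main}
The linear matroid parity problem over $\F$ can be solved deterministically in $\Order(nr^{\theta-1/2}\log r)$ time. In particular, for every field and every fixed $\epsilon>0$, it can be solved deterministically in $\Order(nr^{3/2+\epsilon})$ time.
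\end{theorem}

\begin{remark}\label{rem:nu}
If an optimal solution has $\nu\ge2$ columns, the bounds become $\Order(nr\nu^{\theta-3/2}\log\nu)$ and $\Order(nr\nu^{1/2+\epsilon})$. The corresponding bound in~\cite{HI26} is $\Order(nr\nu)$.
\end{remark}

A polynomial improvement over $\Order(nr^2)$ does not depend on these recent preprints. The value $\theta=2.0428$ from~\cite[Table~1]{ADVXXZ25} gives $\Order(nr^{1.543})$, and Strassen's algorithm already gives $\Order(nr^{1.904})$. We do not reach the best randomized bound, which is $\Order(nr^{\omega-1})$.

\subsection{Related Work}

\paragraph{Deterministic Algorithms.}
Besides~\cite{GS86,HI26}, there is an $\Order(nr^3)$ algorithm due to Orlin~\cite{Orlin08}. For the special case of linear matroid intersection, Cunningham~\cite{Cun86} obtained $\Order(nr^2\log r)$. Gabow and Xu~\cite{GX96} combined phases with fast matrix multiplication to obtain $nr^{1+1/(4-\omega)}$ up to logarithmic factors. With $\omega\le9/4$~\cite{OAI26a,AvdBZ26} their exponent is $11/7$, so Theorem~\ref{thm:main} is below this stated bound even for intersection.

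\paragraph{Randomized Algorithms.}
Cheung, Lau, and Leung~\cite{CLL14}, extending work of Harvey~\cite{Har09}, solve linear matroid parity in randomized $\Order(nr^{\omega-1})$ time, which is now $\Order(nr^{5/4+\epsilon})$. Faster randomized algorithms have recently been given for graphic matroid parity~\cite{Terao26} and for graph matching~\cite{LLZ26,OAI26b}.

\paragraph{Sources of the Techniques.}
Our phases follow~\cite{HK73}. The length bound in Corollary~\ref{cor:length} is due to Hamada and Iwata; we include a short proof by a different argument. Splitting a phase into a dual search and a maximal packing in the tight structure follows Gabow~\cite{Gabow17}, and our procedure $\Link$ is a linear-algebraic counterpart of the double depth-first search of~\cite{MV80}. Our changes of basis are a form of the transforms of~\cite{GS86}. The view of a blossom as a shrunk line in an alternating matrix comes from Geelen, Iwata, and Murota~\cite{GIM03}, and degree bounds on Pfaffians underlie the weighted algorithm of Iwata and Kobayashi~\cite{IK22}. Postponing low-rank updates is a standard device~\cite{GX96,San04}.

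\subsection{Organization}

Section~\ref{sec:prelim} introduces augmenting sets. Section~\ref{sec:phases} bounds the number of phases. Section~\ref{sec:search} describes and analyzes the search performed in a phase. Section~\ref{sec:overall} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} states what remains open.

\section{Augmenting Sets for Linear Matroid Parity}\label{sec:prelim}

\subsection{Notation and Problem Formulation}

Let $A$ be an $r\times n$ matrix of rank $r$ over $\F$. Its column set $V$ is partitioned into \textit{lines} $\{v,\bar v\}$. A \textit{parity set} $P$ is a union of lines, and $\len P=|P|/2$ is the number of its lines. We seek an independent parity set of the maximum size $\nu$. The case $\nu=0$ is recognized in $\Order(nr)$ time, so we assume $\nu\ge2$.

For a matrix $F$, we write $F[U,W]$ for the submatrix with rows $U$ and columns $W$, and $F[W]=F[W,W]$. A matrix is \textit{alternating} if it is skew-symmetric with zero diagonal. Its Pfaffian satisfies $(\Pf F)^2=\det F$.

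Put $\mu=nr\nu^{\theta-2}$. An $\Order(r)\times m$ matrix and an $m\times\Order(n)$ matrix can be multiplied in time
\begin{equation}\label{eq:mm}
\Order\bigl((1+m/\sqrt\nu)\,\mu\bigr).
\end{equation}
Indeed, cutting the product into pieces of shape $k^2\times k\times k^2$ with $k=\min\{m,\lceil\sqrt r\rceil\}$ gives the cost $\Order(nrmk^{2\theta-5})$. This is $\Order(\mu)$ if $m\le\sqrt\nu$, and $\Order(m\mu/\sqrt\nu)$ otherwise.

\subsection{Linear-Algebraic Framework}

Following~\cite{GS86}, we append an identity matrix to $A$ and call its columns \textit{singletons}. The algorithm keeps a base $B=J\cup S$, where $J$ is a parity set and $S$ is a set of singletons. A singleton that leaves the base is discarded. The algorithm also keeps the $B\times(V\setminus J)$ matrix $C$ that expresses the columns of $V\setminus J$ in the base $B$. Initially $J=\emptyset$ and $C=A$. Define an alternating matrix on $S\cup V=B\cup(V\setminus J)$ by
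\[
M=\begin{pmatrix}O&C\\-C^\top&O\end{pmatrix}.
\]
For $Z\subseteq S\cup V$, the set $B\symdiff Z$ is a base if and only if $C[Z\cap B,Z\setminus B]$ is square and nonsingular, that is, if and only if $M[Z]$ is nonsingular.

\begin{definition}
An \textit{augmenting set} is a set $Z=S'\cup P$, where $S'\subseteq S$ and $P$ is a parity set, such that $M[Z]$ is nonsingular. Its \textit{gain} is $|S'|/2$ and its \textit{length} is $\len P$. An \textit{augmenting path} is an augmenting set of gain one. We write $\ell(B)$ for the minimum length of an augmenting path, with $\ell(B)=\infty$ if there is none.
\end{definition}

If $Z$ has gain $g$, then $\len{J\symdiff P}=\len J+g$. Hence every augmenting set has length at most $\nu$, and the length of an augmenting path is odd and at most $|J|+1$.

To replace $B$ by $B\symdiff Z$, we pivot on a submatrix of $C$ of order $m=|Z|/2\le\nu$. This takes one inversion and three products with inner dimension $m$. Square matrices of order $m$ can be multiplied, and hence inverted~\cite{BH74}, in $\Order(m^{\theta+1/2})=\Order(m\mu/\sqrt\nu)$ time. Thus \eqref{eq:mm} also bounds the time to update $C$.

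\section{Analysis of the Number of Phases}\label{sec:phases}

\subsection{Linear-Algebraic Tools}

Let $F$ be an alternating matrix over a field, indexed by $U\cup W$, where $W$ is partitioned into ordered pairs. Give the $i$-th pair a nonzero scalar $x_i$, and let $X$ be the block-diagonal matrix on $W$ with blocks $\bigl(\begin{smallmatrix}0&x_i\\-x_i&0\end{smallmatrix}\bigr)$. If $X^{-1}-F[W]$ is nonsingular, define the \textit{transfer matrix}
\[
T=F[U]+F[U,W]\,(X^{-1}-F[W])^{-1}F[W,U].
\]
For a union $P$ of pairs, let $x^P$ be the product of their scalars. In a Pfaffian we always list the indices from $U$ first and the two members of a pair consecutively.

\begin{lemma}\label{lem:pf}
For every $U'\subseteq U$ of even size,
\begin{equation}\label{eq:pf}
\Pf T[U']\cdot\sum_P x^P\Pf F[P]=\sum_P x^P\Pf F[U'\cup P],
\end{equation}
where $P$ ranges over the unions of pairs.
\end{lemma}
\begin{proof}
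Let $F'$ be obtained from $F$ by subtracting $X^{-1}$ from the block $F[W]$. Then $T$ is the Schur complement of $F'[W]$ in $F'$, so $\Pf T[U']\cdot\Pf F'[W]=\Pf F'[U'\cup W]$. Passing from $F$ to $F'$ adds $1/x_i$ to the entry of the $i$-th pair. Expanding the last two Pfaffians in these terms and multiplying by $x^W$ gives \eqref{eq:pf}.
\end{proof}

From now on, each line has its own indeterminate $x_i$. The \textit{order} $\ord f$ of a power series $f\in\F[[x]]$ is the least total degree of its terms, with $\ord0=\infty$. We write $[x^P]f$ for the coefficient of $x^P$. If $F$ has entries in $\F$, then $(X^{-1}-F[W])^{-1}=\sum_{j\ge0}X(F[W]X)^j$ is a matrix of power series. The first sum in \eqref{eq:pf} has constant term one. Hence $\Pf T[U']$ and the right-hand side have the same order and the same terms of that degree.

\subsection{Blocking Sets}

\begin{lemma}\label{lem:superadd}
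An augmenting set of gain $g\ge1$ has length at least $g\,\ell(B)$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:pf} with $F=M$, $U=S$, and $W=V$. The case $|U'|=2$ shows that every entry of $T$ has order at least $\ell(B)$. For $|U'|=2g$, the Pfaffian $\Pf T[U']$ therefore has order at least $g\,\ell(B)$, and so does the right-hand side.
\end{proof}

\begin{corollary}[cf.~\cite{HI26}]\label{cor:length}
If $|J|<\nu$, then $\ell(B)\le2\nu/(\nu-|J|)$.
\end{corollary}
\begin{proof}
As in~\cite{GS86,HI26}, take a maximum independent parity set $J^*$ that is closest to $J$. Suppose that $v\in J$ is not spanned by $J^*$. Then $J^*\cup\{v,\bar v\}$ has a unique circuit, which contains some $w\in J^*\setminus J$. Exchanging $\{w,\bar w\}$ for $\{v,\bar v\}$ contradicts the choice of $J^*$. Thus $J^*$ spans $J$, and $J^*\cup S^*$ is a base for some $S^*\subseteq S$. The set $B\symdiff(J^*\cup S^*)$ is augmenting, with gain $(\nu-|J|)/2$ and length at most $\nu$. Now apply Lemma~\ref{lem:superadd}.
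\end{proof}

\begin{definition}
Let $\ell(B)<\infty$. An augmenting set of gain $g$ is \textit{tight} if its length is $g\,\ell(B)$. A \textit{blocking set} is an inclusion-wise maximal tight set.
\end{definition}

\begin{lemma}\label{lem:increase}
If $Z$ is a blocking set, then $\ell(B\symdiff Z)>\ell(B)$.
\end{lemma}
\begin{proof}
Let $g$ be the gain of $Z$, and suppose that $Q$ is an augmenting path for $B\symdiff Z$ of length at most $\ell(B)$. Its singletons are not in $Z$, so $Z\symdiff Q$ is an augmenting set for $B$ of gain $g+1$. Its length is at most $(g+1)\ell(B)$, and is smaller if $Z$ meets $Q$. By Lemma~\ref{lem:superadd}, the two sets are disjoint and $Z\cup Q$ is tight, a contradiction.
\end{proof}

A \textit{phase} finds a blocking set $Z$ and replaces $B$ by $B\symdiff Z$. Our algorithm repeats phases until $\ell(B)=\infty$, at which point $J$ is optimal by Corollary~\ref{cor:length}.

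\begin{corollary}\label{cor:sums}
Let $\ell_i$ be the value of $\ell(B)$ in the $i$-th phase, and let $g_i$ be the gain of that phase. There are $\Order(\sqrt\nu)$ phases, and
\[
\sum_i\sqrt{g_i}=\Order(\sqrt\nu\log\nu),\qquad \sum_i g_i\ell_i=\Order(\nu\log\nu).
\]
\end{corollary}
\begin{proof}
The $\ell_i$ are strictly increasing and at most $\nu$. By Corollary~\ref{cor:length}, the phases with $\ell_i\ge L$ have total gain at most $\nu/L$. Taking $L=\sqrt\nu$ bounds the number of phases. For a power of two $L$, at most $L$ phases have $L\le\ell_i<2L$. They contribute at most $\sqrt{L\cdot\nu/L}$ to the first sum, by the Cauchy--Schwarz inequality, and at most $2\nu$ to the second.
\end{proof}

\section{Search Procedure for a Blocking Set}\label{sec:search}

\subsection{Technical Outline}

This section proves the following lemma.

\begin{lemma}\label{lem:search}
Given $C$, one can either verify that $\ell(B)=\infty$ in $\Order(nr)$ time, or find a blocking set in $\Order(\sqrt g\,\mu+ng\ell\sqrt\nu)$ time, where $g$ is its gain and $\ell=\ell(B)$.
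\end{lemma}

The search runs in \textit{stages} $\tau=1,3,5,\dots$. Stage $\tau$ starts with a labeling, which certifies $\ell(B)\ge\tau$ (Section~\ref{sec:labeling}). The entries of $M$ on which this certificate has no slack form a layered system (Section~\ref{sec:layered}), and the stage finds a maximal solution of that system (Section~\ref{sec:algorithm}). If this solution is nonempty, it yields a blocking set. Otherwise, the merges made during the stage define the blossoms of the next labeling (Sections~\ref{sec:basic}--\ref{sec:realize}). Section~\ref{sec:impl} bounds the running time.

\subsection{Labelings}\label{sec:labeling}

We identify the elements of $S\cup V$ with unit vectors and regard $M$ as a bilinear form. For a parity set $H$, define the alternating matrix of power series
\[
R_H=\bigl(X[H]^{-1}-M[H]\bigr)^{-1}.
\]
For linear functions $\alpha,\beta$ on $\F^H$, viewed as row vectors, put $R_H(\alpha,\beta)=\alpha R_H\beta^\top$. Once a basis of $\F^H$ is fixed, $v^*$ denotes the coordinate function of the basis vector $v$. Note that $R_H=X[H]$ whenever $M[H]=O$, in particular when $H$ is a line.

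Fix a positive odd integer $\tau$. Consider a family of disjoint nonempty parity sets, called \textit{blossoms}. Each blossom $H$ has an integer \textit{depth} $\lambda_H$ and a basis of $\F^H$. This basis consists of a \textit{root} $e_H$ and of \textit{outer vectors} $o$, each with an integer \textit{level} $d(o)$. Lines in no blossom are \textit{free}. The blossoms, free lines, and singletons are called \textit{parts}; for the latter two kinds we use the unit vectors as a basis. We extend the levels by
\[
d(e_H)=\tau-\lambda_H,\qquad d(v)=(\tau+1)/2\ \text{ for $v$ in a free line},\qquad d(s)=0\ \text{ for } s\in S.
\]
Let $O_{H,d}$ be the span of the outer vectors of $H$ of level $d$; its members are also said to have level $d$. For a parity set $P\subseteq H$, define
\[
p_H(P)=\sum_{o\,:\,d(o)=\lambda_H+\len P}\bigl([x^P]R_H(e_H^*,o^*)\bigr)\,o.
\]
The nonzero vectors that are multiples of some $p_H(P)$ are called \textit{admissible}. Informally, $P$ is a route that enters $H$ at the root and leaves it at $p_H(P)$.

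\begin{definition}
These data form a \textit{$\tau$-labeling} if the following conditions hold.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item Each blossom satisfies $0\le\lambda_H<\tau/2$, and $\lambda_H<d(o)\le\tau-\lambda_H$ for its outer vectors. Its basis vectors of even level are supported on $J$, and those of odd level on $V\setminus J$. It has an \textit{anchor}, that is, a basis vector $u$ of level $\lambda_H$ with $M(u,e_H)\ne0$.
\item If $u,v$ are basis vectors of different parts and $M(u,v)\ne0$, then $d(u)+d(v)\ge\tau$. The inequality is strict if $u$ or $v$ is in a free line.
\item If $u,v$ are basis vectors of a blossom $H$, then $\ord R_H(u^*,v^*)\ge d(u)+d(v)-\tau$. The inequality is strict if both are outer.
\item Each space $O_{H,d}$ is spanned by its admissible vectors.
\end{enumerate}
\end{definition}

The next lemma shows that, in the terms of lowest degree, a blossom behaves like the single line $\{e_H,p_H(P)\}$. We state it for general terminals because we will also apply it inside a blossom.

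\begin{lemma}\label{lem:leading}
Fix a $\tau$-labeling. Let $W$ be a union of blossoms and free lines. Let $U$ be a set of further indices, each regarded as a part and given an integer level. Let $F$ be an alternating form on $\F^{U\cup W}$ with $F[W]=M[W]$ that satisfies \textup{(L2)}, and let $T$ be its transfer matrix. Let $\bar F$ agree with $F$ on the pairs of basis vectors whose levels sum to $\tau$, and vanish on the other pairs.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $s,s'\in U$, we have $\ord T_{ss'}\ge\tau-d(s)-d(s')$.
\item Let $U'\subseteq U$ have even size, and let $P\subseteq W$ be a parity set with
\begin{equation}\label{eq:degree}
\len P=\sum_{s\in U'}\bigl(\tau/2-d(s)\bigr).
\end{equation}
Then $[x^P]\Pf T[U']=\Pf F[U'\cup P]$. This value is zero if $P$ contains a free line. Otherwise, it is the Pfaffian of the Gram matrix of $\bar F$ on
\begin{equation}\label{eq:gram}
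U'\quad\text{and}\quad e_H,\ p_H(P\cap H)\quad\text{for the blossoms $H$ that meet $P$.}
\end{equation}
\item If $P$ contains no free line and the Gram matrix on \eqref{eq:gram} is nonsingular, then \eqref{eq:degree} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the direct sum of the $R_H$ over the parts in $W$. Let $F^\circ$ be $F[W]$ with the diagonal blocks of these parts set to zero. Since $X^{-1}-F[W]=R^{-1}-F^\circ$, we have
\begin{equation}\label{eq:walk}
T=F[U]+\sum_{j\ge0}F[U,W]\,R\,(F^\circ R)^j\,F[W,U].
\end{equation}
Expand this in the bases of the labeling. A factor from $F$ with indices $u,v$ has order at least $\tau-d(u)-d(v)$ by (L2). A factor from $R$ has order at least $d(u)+d(v)-\tau$; this is (L3) for a blossom and is immediate for a free line. The bounds telescope along each product, which proves (i).

Let $\bar T_{ss'}$ be the homogeneous part of $T_{ss'}$ of degree $\tau-d(s)-d(s')$. It is obtained from \eqref{eq:walk} by keeping, in each factor, only the terms that attain the bound. This replaces $F$ by $\bar F$, which vanishes on free lines. By (L3), it replaces $R_H$ by $e_H\phi_H^\top-\phi_He_H^\top$, where the coefficient of an outer vector $o$ in $\phi_H$ is the homogeneous part of $R_H(e_H^*,o^*)$ of degree $d(o)-\lambda_H\ge1$.

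Let $\Gamma$ be the Gram matrix of $\bar F$ on $U$ and all the pairs $(e_H,\phi_H)$. By (L1), we have $\bar F(e_H,\phi_H)=0$ and $\bar F(e_G,e_H)=0$. So the block of $\Gamma$ on each pair is zero, and the entries between different pairs have positive order. Consequently, $\bar T$ is the transfer matrix of $\Gamma$ with all scalars equal to one. In \eqref{eq:pf} for $\Gamma$, the first sum again has constant term one.

By (i), $\Pf T[U']$ has order at least the right-hand side of \eqref{eq:degree}, and its part of that degree is $\Pf\bar T[U']$. Applying \eqref{eq:pf} to both $F$ and $\Gamma$, we obtain
\[
\Pf F[U'\cup P]=[x^P]\Pf T[U']=[x^P]\Pf\bar T[U']=[x^P]\sum_{\mathcal H}\Pf\Gamma[U'\cup\mathcal H],
\]
where $\mathcal H$ ranges over the sets of pairs $(e_H,\phi_H)$. Each summand is linear in each of its vectors $\phi_H$. Such a vector involves only the indeterminates of $H$ and has no constant term. Hence only the set of blossoms meeting $P$ can contribute, and only if these blossoms cover $P$. Since $[x^{P\cap H}]\phi_H=p_H(P\cap H)$, this proves (ii).

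If the Gram matrix is nonsingular, the vectors in \eqref{eq:gram} can be matched so that the levels in each couple sum to $\tau$. The two vectors of a blossom $H$ have total level $\tau+\len{P\cap H}$. Adding up all the levels gives (iii).
\end{proof}

With $U=S$ and $F=M$, part (i) and \eqref{eq:pf} show that a $\tau$-labeling certifies $\ell(B)\ge\tau$.

\subsection{Layered Systems}\label{sec:layered}

The form $\bar M$ couples level $h$ only with level $\tau-h$. We now abstract this structure.

\begin{definition}
A \textit{layered system} consists of \textit{sources} and \textit{nodes}. A source has a level in $[0,\tau/2)$. A node $H$ has a depth $\lambda_H\in[0,\tau/2)$, a root $e_H$ of level $\tau-\lambda_H$, and outer vectors with levels in $(\lambda_H,\tau-\lambda_H]$. Each space $O_{H,d}$ has a spanning set of admissible vectors.

The sources and the outer vectors of level below $\tau/2$ are \textit{rows}. The roots and the remaining outer vectors are \textit{columns}. The \textit{depth} of a column $f$ is $h(f)=\tau-d(f)$. For each $h<\tau/2$, the system has a matrix $N_h$ indexed by the rows of level $h$ and the columns of depth $h$. We extend $N_h$ bilinearly and write $\pi(f)$ for its column at $f$.
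\end{definition}

A \textit{solution} selects some sources, some nodes, and in each selected node $H$ the root $e_H$ and one admissible vector $p_H$. For every $h$, the selected rows and columns must form a square nonsingular submatrix of $N_h$, called the \textit{block} at level $h$. A \textit{basic solution} is defined in the same way, with outer basis vectors in place of admissible vectors.

A solution $\sigma'$ \textit{extends} a solution $\sigma$ if it selects all the sources and nodes of $\sigma$, and every node $H$ of $\sigma$ satisfies $p'_H=p_H$ or $d(p'_H)>d(p_H)$. This relation is transitive. A solution is \textit{maximal} if none of its extensions has more sources.

The \textit{tight system} of a $\tau$-labeling has the singletons as sources, the blossoms as nodes, and the entries $N_h(u,f)=M(u,f)$.

\begin{lemma}\label{lem:blocking}
Let $\sigma$ be a maximal solution of the tight system, with source set $S'\ne\emptyset$. For each selected blossom, let $p_H$ be a multiple of $p_H(P_H)$. Then $\ell(B)=\tau$, and $Z=S'\cup\bigcup_HP_H$ is a blocking set.
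\end{lemma}
\begin{proof}
A Gram matrix of $\bar M$ as in \eqref{eq:gram} is nonsingular exactly when all its blocks are square and nonsingular. By Lemma~\ref{lem:leading}, $Z$ is thus an augmenting set of length $\tau|S'|/2$. Lemma~\ref{lem:superadd} gives $\ell(B)\le\tau$, so $\ell(B)=\tau$ and $Z$ is tight.

Suppose that $Z'\supsetneq Z$ is tight. Then $Z'$ has more singletons than $Z$. By Lemma~\ref{lem:leading}(ii), it defines a solution with the vectors $p_H(Z'\cap H)$. For each blossom of $\sigma$, either $Z'\cap H=P_H$, or $Z'\cap H$ is larger and its vector has a higher level. After rescaling, this solution extends $\sigma$, a contradiction.
\end{proof}

A column $f$ is \textit{dominated} by a node $H$ in either of the following cases:
\begin{itemize}[nosep]
\item $h(f)>\lambda_H$, and $\pi(f)$ vanishes outside the rows of $H$;
\item $h(f)=\lambda_H$, and $\pi(f)=c\,\pi(e_H)$ for some $c\in\F$.
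\end{itemize}
We put $c=0$ in the first case. Since $H$ has no rows of level $\lambda_H$, both cases say that $\pi(f-ce_H)$ vanishes outside $H$. We simplify a layered system by the following operations.

\begin{itemize}[leftmargin=*]
\item $\Delete(H)$ applies if $\pi(e_H)=0$. It removes the node $H$.
\item $\Drop(h)$ applies if all outer columns of depth $h$ are zero. It removes them.
\item $\Clear(o)$ applies if the outer column $o$ is dominated by its own node. It sets $\pi(o)$ to zero.
\item $\Merge(G,H)$ applies if $G\ne H$, $\pi(e_G)\ne0$, and $e_G$ is dominated by $H$. It replaces the two nodes by one node with root $e_H$ and depth $\lambda_H$, which inherits the outer vectors and the admissible vectors of both. We call $z=e_G-ce_H$ the \textit{vector of the merge}.
\item $\Pivot(\sigma)$ applies to a solution $\sigma$ if, for some $h_0$, all outer columns have depth at least $h_0$, the selected outer columns have depth exactly $h_0$, and the selected rows have level at most $h_0$. It removes the selected sources and the nodes whose selected outer vector is a column. Every other selected node $H$ is \textit{rerooted}: its depth becomes $d(p_H)$, it keeps only the outer vectors of level above $d(p_H)$, and it receives a new root.

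To obtain the new $N_h$, form the matrix on the surviving rows and columns together with the selected ones. In this matrix, the new root of $H$ is the column with $1$ in row $p_H$ and $0$ elsewhere. Then take the Schur complement of the block of $\sigma$.
\end{itemize}
The condition on $h_0$ ensures that the levels in a rerooted node stay in the required range.

\begin{lemma}\label{lem:lift}
For each operation, a solution of the new system lifts to a solution of the old system, and a maximal solution lifts to a maximal one. The lift has the same sources, together with those of $\sigma$ in the case of $\Pivot(\sigma)$.
\end{lemma}
\begin{proof}
No solution selects a zero column, so $\Delete$ and $\Drop$ do not change the solutions. A solution that selects an outer column of $H$ also selects $e_H$ and selects no row of $H$. Hence $\Clear$ changes its blocks only by a column operation, and does not change the solutions either.

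Consider $\Merge(G,H)$. If $\lambda_G=\lambda_H$, the two roots are nonzero multiples of each other as columns. A solution then selects at most one of the two nodes, and the solutions of the two systems correspond directly.

Suppose $\lambda_G>\lambda_H$. An old solution that selects $G$ must select $H$, and $p_H$ is the only selected row on which $\pi(e_G)$ is nonzero. Removing $e_G$ and $p_H$ therefore gives a new solution, in which the merged node selects $p_G$. Conversely, a new solution that selects a vector of $G$ lifts by adding $e_G$ and any admissible row of $H$ on which $\pi(e_G)$ is nonzero. Such a row exists because the admissible vectors span. All other solutions are unchanged.

In both cases, the map from old to new solutions preserves extensions. This needs checking only when a solution selects $H$ but not $G$, and its extension selects both. Then $d(p'_G)>\lambda_G=d(p'_H)\ge d(p_H)$, as required. Hence the lift of a maximal solution is maximal.

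Finally, consider $\Pivot(\sigma)$. An extension $\sigma'$ of $\sigma$ cannot change a selected outer column, since no higher level exists. It is therefore described by its additional sources, its additional nodes, and the rerooted nodes whose vectors it changes. These data are exactly a selection $\rho$ in the new system. By the Schur complement formula, a block of $\rho$ is square and nonsingular if and only if the same holds for the combined submatrix of $\sigma$ and $\rho$ before the complement is taken. Expand that submatrix along the new roots in $\rho$. This removes exactly the rows $p_H$ that $\sigma'$ abandons, and leaves the block of $\sigma'$. So the extensions of $\sigma$ correspond bijectively to the new solutions. An extension of $\sigma'$ also extends $\sigma$ and corresponds to an extension of $\rho$, which proves the claim about maximality.
\end{proof}

The lemma holds for any spanning sets of admissible vectors, so basic solutions lift as well.

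\subsection{Algorithm Description}\label{sec:algorithm}

Algorithm~\ref{alg:search} gives the search. Each stage works on its own copy of the tight system, so its operations do not affect the labeling. A stage is \textit{successful} if it performs at least one $\Pivot$.

\begin{algorithm}[tb]
\caption{Procedure for finding a blocking set.}\label{alg:search}
\begin{algorithmic}[1]
\State Make all lines free.
\For{$\tau=1,3,\dots,|J|+1$}
  \State Perform $\Grow$, and take the tight system of the resulting labeling.
  \For{$h=0,1,\dots,(\tau-1)/2$}
    \For{each outer column $o$ of depth $h$ that has not been removed}
      \State $\Link(o,\text{the node of }o)$
      \If{success was reported}
        \State Make the basic solution admissible, and apply $\Pivot$ to it.
      \ElsIf{$o$ has not been removed}
        \State $\Clear(o)$
      \EndIf
    \EndFor
    \State $\Drop(h)$
  \EndFor
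  \If{the stage was successful}
    \State Lift the empty solution to the tight system, and \Return the set $Z$ of Lemma~\ref{lem:blocking}.
  \EndIf
  \State Perform $\Form$.
\EndFor
\State \Return ``$\ell(B)=\infty$''
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[tb]
\caption{Double depth-first search. The name $H$ follows its node through merges.}\label{alg:link}
\begin{algorithmic}[1]
\Procedure{Link}{$f,H$} \Comment{Requires $h(f)\ge\lambda_H$.}
  \While{$H$ exists and $f$ is not dominated by $H$}
    \If{$h(f)>\lambda_H$} \Comment{Case (a)}
      \State Choose a row $u$ outside $H$ on which $\pi(f)$ is nonzero.
      \State $\JoinOp(\text{the node of }u,\ H)$
    \ElsIf{$\pi(e_H)=0$} \Comment{Case (b)}
      \State $\Delete(H)$
    \ElsIf{two rows $u,u'$ not in a common node are independent on $f,e_H$} \Comment{Case (c)}
      \State If $h(f)=0$, report success and terminate all active calls.
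      \State $\JoinOp(\text{the node of }u,\ \text{the node of }u')$
    \Else \Comment{Case (d)}
      \State $\Merge(H,H')$, where the node $H'$ contains the supports of $\pi(f)$ and $\pi(e_H)$.
    \EndIf
  \EndWhile
\EndProcedure
\Procedure{Join}{$G,H$}
  \State Exchange $G$ and $H$ if necessary, so that $\lambda_G\ge\lambda_H$.
  \State $\Link(e_G,H)$
  \If{$H$ exists}
    \State Perform $\Delete(G)$ if $\pi(e_G)=0$, and $\Merge(G,H)$ otherwise.
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Link and Join.}
The call $\Link(f,H)$ in Algorithm~\ref{alg:link} tries to route the two columns $f$ and $e_H$ down to two sources, always advancing the one of larger depth. In Case~(d), the two columns are independent, so some two rows are independent on them. These rows lie in a common node $H'$. Every nonzero row is independent of one of them, and so lies in $H'$ too. Thus Case~(d) is well defined, and $f$ is dominated after it. Unless success is reported, $\JoinOp$ ends with one of its arguments deleted or with the two merged. Hence the procedures terminate.

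\paragraph{Grow.}
Take each free line that has an element $a$ with $M(u,a)\ne0$ for some basis vector $u$ of level $(\tau-1)/2$. Make it a blossom of depth $(\tau-1)/2$ with root $a$, outer vector $\bar a$, and anchor $u$. No level changes.

\paragraph{Form.}
After an unsuccessful stage, each final node $K$ is a union of old blossoms. We show in Lemma~\ref{lem:failure} that every column $v$ of these blossoms is dominated by $K$ in the tight system, with some scalar $c_v$. Put $c_v=0$ if $v$ is a row. Then $K$ becomes a blossom that keeps the root $e_K$, the depth $\lambda_K$, and the anchor of that root. Its outer vectors are $v-c_ve_K$ for the old basis vectors $v\ne e_K$, and each keeps the level that $v$ had in stage $\tau$. When $\tau$ then increases by two, the levels of the roots rise by two and those of the free lines by one.

\paragraph{Admissible Vectors.}
Section~\ref{sec:realize} gives a procedure $\Realize(H,\gamma)$. For a blossom $H$ and a nonzero linear function $\gamma$ on $O_{H,d}$, it returns a parity set $P\subseteq H$ and a multiple $p$ of $p_H(P)$ with $\gamma(p)\ne0$. It supplies the rows needed when a merge is undone in Lemma~\ref{lem:lift}.

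It also makes a basic solution admissible. We take the selected outer vectors one at a time, rows first. The determinant of the block containing such a vector is a nonzero linear function of it. We restrict this function to the blossom and level of that vector, and replace the vector by the output of $\Realize$.

\subsection{Basic Properties}\label{sec:basic}

Consider an active call $\Link(f,H)$. Its \textit{trail} consists of the first argument $o$ of the outermost call and the rows chosen in the current iterations of the enclosing calls.

\begin{lemma}\label{lem:trail}
Whenever $\Link(f,H)$ tests its loop condition and $H$ exists, the vectors of its trail lie in distinct nodes. Select these vectors and the roots of their nodes. Then no selected row has level at most $h(f)$, the selected columns of depth at most $h(f)$ are exactly $f$ and $e_H$, and the blocks at all levels above $h(f)$ are square and nonsingular.
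\end{lemma}
\begin{proof}
The claim is clear for the outermost call. Suppose it holds at the start of an iteration that chooses rows. These rows add a nonsingular block at level $h(f)$. They lie in distinct nodes other than $H$, of depth less than $h(f)$, while all trail nodes other than $H$ have depth at least $h(f)$. So the claim holds at the start of the nested call, whose first argument has smaller depth than $f$.

The call of $\JoinOp$ affects only nodes of depth less than $h(f)$. Among the trail nodes of the present call, it can therefore affect only $H$, which is either deleted or replaced by a larger node of no greater depth. The same is true of Cases (b) and (d). Hence the claim holds again at the next test.
\end{proof}

In particular, on success the trail, the roots of its nodes, and the sources $u,u'$ form a basic solution. Its only outer column is $o$, and its rows have level at most $h(o)$. The outer columns of smaller depth have been dropped, so $\Pivot$ applies. It removes the node of $o$ and keeps zero columns zero, so $\Drop(h)$ also applies when it is called.

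At the end of a stage, no outer column is left. Every selected node then contributes one row and one column, so no solution has a source. The empty solution is therefore maximal.

\begin{lemma}\label{lem:failure}
In an unsuccessful stage, no node is deleted, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item With respect to the matrices of the tight system, each final node dominates all columns of the blossoms it contains.
\item At each merge, the merged nodes and the nodes of the current trail are contained in the same final node.
\end{enumerate}
\end{lemma}
\begin{proof}
The anchors make all root columns nonzero, and they stay nonzero as long as there is no deletion or pivot. So there is no first deletion.

Each root is initially dominated by its own node. Each outer column is dominated by its node when it is cleared, and is unchanged before then. It remains to see that $\Merge(G,H)$ preserves domination. This is clear for columns dominated by $H$. If $\pi(v-c'e_G)$ vanishes outside $G$ and $\pi(e_G-ce_H)$ vanishes outside $H$, then $\pi(v-c'ce_H)$ vanishes outside $G\cup H$. This proves (i).

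Since nothing is deleted, every $\JoinOp$ merges its arguments. A row chosen in Case~(a) therefore ends up in the same node as $H$. If a call enters Case~(c), its two columns are independent and remain so. The call thus ends through Case~(d), which merges $H$ with a node containing all the rows that it has chosen. By induction along the active calls, all trail vectors end up in the same node as $o$. Every merge involves a trail node, which proves (ii).
\end{proof}

\subsection{Validity of the Labelings}\label{sec:validity}

We prove by induction that stage $\tau$ starts with a $\tau$-labeling and that $\Realize$ is available for its blossoms. This section treats (L1)--(L3), and the next treats (L4) and $\Realize$.

\begin{lemma}\label{lem:valid}
Conditions \textup{(L1)--(L3)} hold after the first $\Grow$. If stage $\tau$ starts with a $\tau$-labeling and is unsuccessful, then they hold for $\tau+2$ after $\Form$ and $\Grow$.
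\end{lemma}
\begin{proof}
A line $H$ that becomes a blossom in $\Grow$ satisfies (L3) because $R_H=X[H]$. It satisfies (L1) because $M$ couples $B$ only with $V\setminus J$. After $\Grow$, no free line attains equality in (L2). It therefore suffices to verify the conditions before $\Grow$, without the strictness in (L2). For $\tau=1$, this amounts to $M[S]=O$.

Consider $\Form$. If $c_v\ne0$, then $v$ and $e_K$ have the same level in stage $\tau$. So the change of basis respects levels and supports. Condition (L1) follows, as anchors are rows and are not modified. Also, (L2) still holds for the old value of $\tau$.

Let $u,v$ be new basis vectors of different parts with $M(u,v)\ne0$. If one is a root, the sum of their levels rises by at least two. If one is in a free line, the sum was at least $\tau+1$ and rises by at least one. Otherwise, both are outer vectors or singletons, and the sum is odd by (L1). It cannot equal $\tau$: one of the vectors would then be a column of the form $v'-c_{v'}e_K$, which vanishes on all rows outside $K$ by Lemma~\ref{lem:failure}(i). So in every case the new sum is at least $\tau+2$.

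For (L3), let $u,v$ be new basis vectors of $K$, with their levels from stage $\tau$. Apply Lemma~\ref{lem:leading}(i) to the old labeling with $W=K$ and two terminals $\alpha=u^*$ and $\beta=v^*$, of levels $\tau-d(u)$ and $\tau-d(v)$. Define $F$ on the terminals by
\begin{equation}\label{eq:terminal}
F(\alpha,y)=\alpha(y),\quad F(\beta,y)=\beta(y)\quad(y\in\F^K),\qquad F(\alpha,\beta)=0.
\end{equation}
The function $u^*$ is nonzero only on old basis vectors of level $d(u)$, and likewise for $v^*$. So $F$ satisfies (L2). Since $T_{\alpha\beta}=-R_K(\alpha,\beta)$, we obtain $\ord R_K(u^*,v^*)\ge d(u)+d(v)-\tau$. On passing to $\tau+2$, the required bound is unchanged for a root and an outer vector, and it drops by two for two outer vectors. Finally, $R_K(e_K^*,e_K^*)=0$.
\end{proof}

Every root of a blossom is a unit vector. A basis vector $v$ is modified by $\Form$ only if $d(v)=\tau-\lambda_K$. From then on it is outer, so $d(v)$ is fixed while $\tau-\lambda_K$ increases. Hence each basis vector is modified at most once and has at most two nonzero entries. Any entry of any tight system can thus be computed from $C$ in constant time.

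\subsection{Routes through Blossoms}\label{sec:realize}

At each merge, we record its vector, the current trail, and the depths of the trail nodes. In Case~(d), we also record two rows that are independent on $f$ and $e_H$.

\begin{lemma}\label{lem:realize}
Condition \textup{(L4)} holds in every stage. For a blossom $K$ of a $\tau$-labeling, $\Realize(K,\gamma)$ can be performed in $\Order(|K|\tau\sqrt\nu)$ time, and the vector it returns has $\Order(\tau)$ nonzero coordinates.
\end{lemma}
\begin{proof}
Condition (L4) follows once $\Realize$ succeeds for every nonzero $\gamma$. For a line that has just been grown, we return the line and its outer vector. Now let $K$ be a blossom produced by $\Form$, possibly from a single old blossom. In the construction, $\tau$ and all levels refer to the stage that produced $K$. By induction, $\Realize$ is available for the old blossoms.

Extend $\gamma$ from $O_{K,d}$ by zero on the other new basis vectors, and let $\eta=e_K^*$ in the new basis. On the old basis, $\eta(v)=c_v$. Regard $\eta$ and $\gamma$ as terminals of levels $\lambda_K$ and $\tau-d$, as in \eqref{eq:terminal}. For $\len P=d-\lambda_K$, we have
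\begin{equation}\label{eq:realize}
\gamma(p_K(P))=[x^P]R_K(\eta,\gamma)=-[x^P]T_{\eta\gamma}.
\end{equation}
By Lemma~\ref{lem:leading}(ii) and (iii), it suffices to select old blossoms in $K$, each with an admissible vector, so that the Gram matrix \eqref{eq:gram} with $U'=\{\eta,\gamma\}$ is nonsingular. We first do this with basis vectors.

The \textit{chain} of an old outer vector $v$ in $K$ consists of $v$, the root of its old blossom, the anchor of that blossom, the root of the anchor's blossom, and so on. The depths of these roots strictly decrease. By Lemma~\ref{lem:failure}(i), the chain stays in $K$ until it reaches a root of depth $\lambda_K$, and $\eta$ is nonzero on that root. We stop the chain there.

\medskip\noindent\textbf{Case 1: $\gamma$ vanishes on the vectors of all merges that built $K$.}
These vectors and $e_K$ span the old roots in $K$, so $\gamma$ vanishes on all those roots. Hence $\gamma(v)\ne0$ for some old outer vector $v$ of level $d$. Select the chain of $v$. Its other members are roots or have level less than $d$, so $v$ is the only member on which $\gamma$ is nonzero. Expand the Pfaffian along $\gamma$. What remains are nonzero $1\times1$ blocks, which match each root with the next anchor or with $\eta$.

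\medskip\noindent\textbf{Case 2: $\gamma(z)\ne0$ for the vector $z$ of some merge that built $K$.}
Take the first such merge, say $\Merge(G,H)$, and put $h=\lambda_G=\tau-d$. Consider the layered system whose nodes are the old blossoms in $K$ and whose sources are the rows $\eta$ and $\gamma$. The earlier merges within $K$ are valid in this system too. Indeed, by Lemma~\ref{lem:failure}(i), the rows outside $K$ act on the columns of $K$ as multiples of $\eta$, and the anchor of $K$ acts as a nonzero multiple. So replacing these rows by $\eta$ does not affect domination. Adding the row $\gamma$ is harmless because it vanishes on the vectors of the earlier merges.

Perform those merges. Select the trail recorded at $\Merge(G,H)$, which lies in $K$ by Lemma~\ref{lem:failure}(ii), and the roots of its nodes. The outer column of this trail had not yet been cleared. By Lemma~\ref{lem:trail}, the blocks above level $h$ are nonsingular, and two columns are left over. We complete the block at level $h$ as follows.
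\begin{itemize}[leftmargin=*]
\item Suppose the merge was made by $\JoinOp$ and $\lambda_H<h$. The columns are $e_G=z$ and $e_H$. Match $e_G$ with $\gamma$.
\item Suppose it was made by $\JoinOp$ and $\lambda_H=h$. The columns are $e_G$ and $e_H$. Take a row $u\ne\gamma$ that is nonzero on $e_H$, namely its anchor or $\eta$. The rows $\gamma,u$ are independent on the two columns, because $u$ vanishes on $z$ and $\gamma$ does not.
\item Suppose it was made in Case~(d) of $\Link(f,G)$. The columns are $f$ and $e_G=z$. The row $\gamma$ is nonzero on them, so it is independent of one of the two recorded rows. Take that row as $u$.
\end{itemize}
If $u=\eta$, the selection is complete. Otherwise one root of depth less than $h$ remains, namely $e_H$ in the first case and the root of the node of $u$ in the others. Match it with its anchor, select the root of the anchor's node, and continue until a root of depth $\lambda_K$ is matched with $\eta$. The nodes added in this way are new, since their depths decrease. We obtain a basic solution, which lifts through the merges by Lemma~\ref{lem:lift}. If anchors are used as the added rows, the lift simply follows the chain of each selected outer vector down to the depth of its node.

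\medskip
In both cases, we now make the selection admissible by recursive calls, as in Section~\ref{sec:algorithm}. Let $P$ be the union of the sets they return. Then $\gamma(p_K(P))\ne0$ by \eqref{eq:realize}.

Every block has order at most two. To see this, note that all but at most two selected columns are roots of blossoms that select a row of greater level. So, for each $j$, the number of selected columns of depth at least $j$ exceeds the number of selected rows above level $j$ by at most two. The latter number equals the number of selected columns of depth above $j$.

With $P$ fixed, \eqref{eq:realize} holds for every linear function on $O_{K,d}$, and this function enters only one block. Hence, up to a nonzero factor and modulo $e_K$, the vector $p_K(P)$ is a combination of at most two selected vectors, with coefficients given by cofactors of that block. At most one of the two is outer. Each stage thus adds at most one nonzero coordinate, which gives the bound $\Order(\tau)$.

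It remains to bound the time. Finding the merge, following the chains, and computing the linear functions for the selected rows take $\Order(|K|)$ time. The blossoms of one stage are disjoint, so this sums to $\Order(|K|\tau)$ over the recursion.

There is also at most one selected outer column, say in the old blossom $G_1$. Its linear function requires evaluating at most two admissible rows on the columns of $G_1$. For such a row, from an old blossom $G_2\ne G_1$, the cost is $\Order(\tau|G_1|)$. This sums to $\Order(|K|\tau^2)$ over the recursion. The cost is also at most proportional to the number of pairs in $G_1\times G_2$ with one element in $J$. Each pair is counted at only one node of the recursion, so the sum is also $\Order(|K|\nu)$. Since $\min\{\tau^2,\nu\}\le\tau\sqrt\nu$, the lemma follows.
\end{proof}

This completes the induction. In a successful stage, Lemma~\ref{lem:lift} lifts the empty solution to a maximal solution of the tight system that has sources. The output is then a blocking set by Lemma~\ref{lem:blocking}. If no stage is successful, a $(|J|+3)$-labeling exists. Then $\ell(B)>|J|+1$, and hence $\ell(B)=\infty$. Algorithm~\ref{alg:search} is therefore correct.

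\subsection{Implementation Details}\label{sec:impl}

Let $g$ be the number of pivots, which is the gain of the output. Each of them selects at most $\ell$ nodes, because it has at most two rows at each level $1,\dots,(\ell-1)/2$ and one outer column. The pivots therefore create at most $g\ell\le\nu$ new roots.

Let $w_h$ be the number of rows of level $h$ in the tight system. It is the same for all stages with $\tau>2h$, since new outer vectors have level above $\tau/2$. By (L1),
\begin{equation}\label{eq:width}
\sum_{h\text{ even}}w_h\le r,\qquad\sum_{h\text{ odd}}w_h\le n.
\end{equation}
There are $\Order(\nu)$ stages and at most $n$ merges and deletions in total. The operations $\Grow$ examine each entry of $C$ a constant number of times, counting an entry $M(u,a)$ as one. Setting up a stage and performing $\Form$ take $\Order(n)$ time, because each $c_v$ can be read off the anchor of $K$. Recording a trail takes $\Order(\nu)$ time. All of this costs $\Order(nr)$.

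\paragraph{Calls.}
Call a node \textit{heavy} if it arises from at least one blossom that meets $J$, and \textit{light} otherwise. We ignore nodes without outer vectors, which the search never reaches. A light node has even depth $\lambda$, and all its outer vectors have level $\lambda+1$. For a light blossom $H$, this follows from (L1), (L4), and $R_H=X[H]$. By parity, two light nodes can merge only if they have equal depth. Rerooting a light node leaves no outer vector. So the property persists.

\begin{lemma}\label{lem:calls}
The sum of $1+w_{h(f)}$ over all calls $\Link(f,H)$ in all stages is $\Order(nr)$.
\end{lemma}
\begin{proof}
An outer vector starts at most one outermost call per stage, and its depth increases by two from one stage to the next. By \eqref{eq:width}, it contributes $\Order(n)$ in total if it is supported on $J$, and $\Order(r)$ otherwise. This gives $\Order(nr)$.

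A nested call $\Link(e_G,H)$ can end in three ways.
\begin{itemize}[leftmargin=*]
\item The node $G$ is then deleted or merged, so $e_G$ is never a root again. This happens at most $n$ times. Roots of odd depth belong to $J$ or were created by pivots, so it happens at most $2\nu$ times at odd depth. The total is $\Order(nr)$.
\item Success is reported. The active calls have distinct depths, so they contribute $\Order(n)$. This happens $g\le\nu$ times.
\item The node $H$ is deleted. The calls ended by one deletion are active together, so they contribute $\Order(n)$. At most $\nu$ heavy nodes are deleted. Moreover, $H$ contains a trail vector, whose level exceeds the depth of each such call. If $H$ is light, the only possible depth is therefore the even number $\lambda_H$. Each of the at most $n$ light deletions thus contributes $\Order(r)$.\qedhere
\end{itemize}
\end{proof}

\paragraph{Scanning.}
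No entry changes during a call. Once its one or two columns are known, a call at depth $h$ makes all its choices in $\Order(1+w_h)$ time, as follows. In Case~(a), one pass suffices, since a row that is deleted or lies in $H$ remains so.

If $h=\lambda_H$, view the nonzero rows as vectors in $\F^2$, and discard the rows of deleted nodes when they are met. Push rows onto a stack as long as they are parallel to those already on it. Suppose the next row $u'$ is not parallel to the top row $u$. If they are not in a common node, use them in Case~(c). If they are in a common node $G$, go through the other rows, stacked or unread. Discard those in $G$, and use any other row in Case~(c) together with $u$ or $u'$. Should $G$ be deleted, resume the stacking. The discarded rows of $G$ are redundant, because they stay in the same node as $u$ and $u'$. Within every constant number of steps, some row is pushed or discarded. When no pair is left, one more pass decides among the remaining cases.

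\paragraph{Nodes.}
Each outer vector stores the name of its node, and a merge renames the side with fewer outer vectors. There are at most $\nu$ merges of two heavy nodes, each costing $\Order(n)$. A merge of a light node with a heavy one is charged to the vectors of the light node, once each.

Two light nodes of depth $\lambda$ can be merged only by a $\JoinOp$ called from Case~(c) at depth $\lambda+1$. Indeed, in Case~(a) the two arguments contain trail vectors of different levels. After such a merge, the scanning rule uses the merged node in every further $\JoinOp$ of that call until the node is deleted. Charging each merge to the other side costs $\Order(w_{\lambda+1})$ per call. By Lemma~\ref{lem:calls}, all renaming takes $\Order(nr)$ time.

\paragraph{Pivoting.}
Before the first pivot, entries are computed directly from $C$. A search without success therefore takes $\Order(nr)$ time.

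At the first pivot we write out the matrices $N_h$, in $\Order(nr)$ time. From then on, we store each of them as $N_h^0-Y_hY_h'$, where the product holds the postponed updates. A pivot adds at most two root columns to $N_h$, which we store explicitly. It changes the other entries by a matrix of rank at most two, which we append to $Y_h$ and $Y_h'$. Removed rows and columns are merely marked. After the $j$-th pivot, if $j$ is a perfect square, we subtract $Y_hY_h'$ from $N_h^0$ for all $h$ and empty the factors.

The inner dimension is always $\Order(\sqrt g)$. A column can thus be evaluated or cleared in $\Order((1+w_h)\sqrt g)$ time, and all calls take $\Order(nr\sqrt g)$ time by Lemma~\ref{lem:calls}.

The matrices with even $h$ have at most $r$ rows and $\Order(n)$ columns in total. Those with odd $h$ have at most $n$ rows and $\Order(r)$ columns in total. After stacking the factors, all the $Y_hY_h'$ are submatrices of two products with inner dimension $\Order(\sqrt\nu)$. By \eqref{eq:mm}, the at most $\sqrt g$ subtractions take $\Order(\sqrt g\,\mu)$ time.

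The solution used in one pivot selects vectors from distinct blossoms, so its calls of $\Realize$ take $\Order(n\ell\sqrt\nu)$ time. Each of its vectors has $\Order(\ell)$ nonzero coordinates, and there are at most four of them per matrix $N_h$. Evaluating their rows and columns, both for the linear functions passed to $\Realize$ and for the update, takes $\Order(n(\ell+\sqrt g))$ time. The total over all pivots is $\Order(ng\ell\sqrt\nu)$.

\paragraph{Lifting.}
We undo the operations of the successful stage in reverse order, using the column $\pi(e_G)$ saved at each merge. Every vector returned by $\Realize$ during this process survives to the final solution. These vectors therefore lie in distinct blossoms, and they cost $\Order(n\ell\sqrt\nu)$ in total.

Since $nr\le\mu$, these bounds complete the proof of Lemma~\ref{lem:search}.

\section{Overall Complexity}\label{sec:overall}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:nu}]
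The blocking set of the $i$-th phase has $2g_i(\ell_i+1)$ elements. By Lemma~\ref{lem:search} and \eqref{eq:mm}, finding it and updating $C$ take
\[
\Order\Bigl(\sqrt{g_i}\,\mu+ng_i\ell_i\sqrt\nu+\frac{g_i\ell_i}{\sqrt\nu}\,\mu\Bigr)
\]
time. The last term dominates the middle one, because $\mu\ge n\nu$. The final search takes $\Order(nr)$ time. By Corollary~\ref{cor:sums}, the total is
\[
\Order(\mu\sqrt\nu\log\nu)=\Order(nr\nu^{\theta-3/2}\log\nu).
\]
Since $\nu\le r$, this is $\Order(nr^{\theta-1/2}\log r)$. For $0<\epsilon\le1$, taking $\theta=2+\epsilon/2$ gives the remaining bounds.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that linear matroid parity can be solved in $\Order(\sqrt r)$ phases, each of which finds a blocking set in one search. The resulting deterministic bound is $\Order(nr^{3/2+\epsilon})$ over every field, improving the $\Order(nr^2)$ bound of Hamada and Iwata.

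The natural goal is a deterministic algorithm that matches the randomized bound $\Order(nr^{\omega-1})$. We have neither achieved this nor ruled it out, and a factor of about $r^{1/4}$ remains. To our knowledge, the question is open even for linear matroid intersection. Our bound is essentially the cost of reading the matrix once per phase, so faster matrix multiplication cannot lower its exponent further. Closing the gap would require fewer phases, or phases that read only a small part of the matrix.

\begin{thebibliography}{99}
\small

\bibitem{ADVXXZ25}
J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
More asymmetry yields faster matrix multiplication.
In \emph{Proc.\ SODA}, 2025. arXiv:2404.16349.

\bibitem{AvdBZ26}
A.~Amanov, M.~van den Berg, and J.~Zuiddam.
Multiplying matrices via polynomials: exposition and barriers.
arXiv:2610.30054, 2026.

\bibitem{BH74}
J.~R. Bunch and J.~E. Hopcroft.
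Triangular factorization and inversion by fast matrix multiplication.
\emph{Math.\ Comp.}, 28:231--236, 1974.

\bibitem{CLL14}
H.~Y. Cheung, L.~C. Lau, and K.~M. Leung.
Algebraic algorithms for linear matroid parity problems.
\emph{ACM Trans.\ Algorithms}, 10(3), 2014.

\bibitem{Cun86}
W.~H. Cunningham.
Improved bounds for matroid partition and intersection algorithms.
\emph{SIAM J.\ Comput.}, 15:948--957, 1986.

\bibitem{Gabow17}
H.~N. Gabow.
The weighted matching approach to maximum cardinality matching.
\emph{Fund.\ Inform.}, 154:109--130, 2017.

\bibitem{GS86}
H.~N. Gabow and M.~Stallmann.
An augmenting path algorithm for linear matroid parity.
\emph{Combinatorica}, 6:123--150, 1986.

\bibitem{GX96}
H.~N. Gabow and Y.~Xu.
Efficient theoretic and practical algorithms for linear matroid intersection problems.
\emph{J.\ Comput.\ System Sci.}, 53:129--147, 1996.

\bibitem{GIM03}
J.~F. Geelen, S.~Iwata, and K.~Murota.
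The linear delta-matroid parity problem.
\emph{J.\ Combin.\ Theory Ser.\ B}, 88:377--398, 2003.

\bibitem{HI26}
K.~Hamada and S.~Iwata.
A shortest augmenting path algorithm for linear matroid parity.
arXiv:2610.03030, 2026.

\bibitem{Har09}
N.~J.~A. Harvey.
Algebraic algorithms for matching and matroid problems.
\emph{SIAM J.\ Comput.}, 39:679--702, 2009.

\bibitem{HK73}
J.~E. Hopcroft and R.~M. Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\emph{SIAM J.\ Comput.}, 2:225--231, 1973.

\bibitem{IK22}
S.~Iwata and Y.~Kobayashi.
A weighted linear matroid parity algorithm.
\emph{SIAM J.\ Comput.}, 51(2), 2022.

\bibitem{LLZ26}
G.~Z. Li, J.~Li, and J.~Zhang.
Maximum cardinality matching in $n^{2+o(1)}$ time.
arXiv:2610.40591, 2026.

\bibitem{Lovasz81}
L.~Lov\'asz.
The matroid matching problem.
In \emph{Algebraic Methods in Graph Theory}, pages 495--517. North-Holland, 1981.

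\bibitem{MV80}
S.~Micali and V.~V. Vazirani.
An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs.
In \emph{Proc.\ FOCS}, pages 17--27, 1980.

\bibitem{OAI26a}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{OAI26b}
OpenAI.
Almost-linear-time maximum-cardinality matching in general graphs.
Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Orlin08}
J.~B. Orlin.
A fast, simpler algorithm for the matroid parity problem.
In \emph{Proc.\ IPCO}, pages 240--258, 2008.

\bibitem{San04}
P.~Sankowski.
Dynamic transitive closure via dynamic matrix inverse.
In \emph{Proc.\ FOCS}, pages 509--517, 2004.

\bibitem{Terao26}
T.~Terao.
Faster graphic matroid parity: Breaking the $nm$ time complexity barrier.
arXiv:2611.02287, 2026.

\bibitem{Uzn26}
P.~Uzna\'nski.
Rectangular matrix multiplication from polynomial products.
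arXiv:2610.10494, 2026.

\end{thebibliography}

\end{document}
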